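\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\renewcommand{\labelenumi}{\normalfont(\roman{enumi})}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\rG}{\mathrm{G}}
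\newcommand{\Cc}{\mathrm{C}_{\mathrm{c}}^{\infty}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\ds}{\mathrm{d}_*}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\TP}{\mathrm{(TP)}}
\newcommand{\PS}{\mathrm{(P_*)}}
\newcommand{\FK}{\mathrm{(FK)}}
\newcommand{\LU}{\mathrm{(LU)}}
\newcommand{\Fat}{\mathrm{(Fat)}}

\title[Gaussian estimates and elliptic regularity]{Gaussian estimates and elliptic regularity:\\ the exact exponent and the exact geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L=-\Div(A\nabla\cdot)$ be an elliptic operator with complex coefficients and mixed boundary conditions on an arbitrary open subset of $\R^d$. We prove that its heat kernel has Gaussian bounds with H\"older exponent $\mu\in(0,1]$ if and only if a certain Poincar\'e inequality holds and $L$- and $L^*$-harmonic functions satisfy H\"older, or equivalently De Giorgi, estimates with the same exponent. For Dirichlet conditions the Poincar\'e inequality holds on every open set. In general it cannot be omitted from either characterization. We also determine the configurations that carry an operator with such kernel bounds. This removes the loss of exponent from the equivalence theorems of Auscher--Tchamitchian and B\"ohnlein--Ciani--Egert and replaces their geometric assumptions by a necessary condition.
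\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$, let $O\subseteq\R^d$ be open and non-empty, and let $L=-\Div(A\nabla\cdot)$ be an elliptic operator in $\rL^2(O)$ with bounded complex coefficients. Our results are easiest to describe for pure Dirichlet conditions. In this case we prove that on \emph{every} open set, and for \emph{each fixed} $\mu\in(0,1]$, the following properties are equivalent.
\begin{enumerate}
\item[$\rD(\mu)$] The Dirichlet energy of $L$- and $L^*$-harmonic functions on $O\cap B(x,r)$ decays like $r^{d-2+2\mu}$.
\item[$\rG(\mu)$] The semigroup $(\e^{-tL})_{t\ge0}$ has a $\mu$-H\"older continuous kernel with Gaussian bounds.
\item[$\rH(\mu)$] The $\rL^2$-norm of an $L$- or $L^*$-harmonic function on $O\cap B(x,r)$ controls its supremum and its $\mu$-H\"older seminorm on $O\cap B(x,r/2)$, with the natural scaling.
\end{enumerate}
Precise definitions are in Section~\ref{sec:prop}. B\"ohnlein, Ciani and Egert \cite[Thm.~1.1]{BCE} obtained this equivalence when $O^c$ is locally $2$-fat, and with an arbitrarily small loss in $\mu$. Neither restriction is needed.

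\subsection*{The geometric framework}
For mixed conditions we fix a closed Dirichlet part $D\subseteq\partial O$, put $N=\partial O\setminus D$ and use the form domain $V=\rH^1_D(O)$. The equivalence in \cite{BCE} rests on two assumptions: a capacitary lower bound $\Fat$ along $D$, and local uniformity $\LU$ near $N$. The authors suggest that such assumptions are close to optimal. We identify the optimal ones.

Write $O(x,r)=O\cap B(x,r)$. The condition that governs the equivalence is the \emph{thick--thin Poincar\'e inequality}
\begin{equation}\tag*{$\TP$}
\big\|u-\one_{[|O(x,r)|>\gamma r^d]}\,(u)_{O(x,r)}\big\|_{\rL^2(O(x,r))}\le c_0r\|\nabla u\|_{\rL^2(O(x,c_1r))}\qquad(u\in V)
\end{equation}
for $x\in\overline O$ and small $r$. Here the average is subtracted only if $O$ fills a fixed portion of the ball. This inequality is automatic if $D=\partial O$, and it follows from $\LU$ alone.

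A stronger condition $\PS$ decides whether there is any operator with property $\rG(\mu)$. It involves the \emph{essential Dirichlet part} $D_*\subseteq D$, obtained by discarding the portions of $D$ that $V$ does not see. It asks for measure density and a Poincar\'e inequality with average on balls away from $D_*$, and for a Poincar\'e inequality without average on balls that meet $D_*$. See Section~\ref{sec:geo}.

\medskip
\noindent\textbf{The equivalence theorem (Sections~\ref{sec:prop} to \ref{sec:D}).} Our main result has no standing assumption on $O$ or $D$.

\begin{theorem}\label{thm:main}
Let $d\ge2$, let $O\subseteq\R^d$ be open, $D\subseteq\partial O$ closed and $\mu\in(0,1]$. The following are equivalent.
\begin{enumerate}
\item $\TP$ holds, and $L$ and $L^*$ have property $\rD(\mu)$.
\item $L$ has property $\rG(\mu)$.
\item $\TP$ holds, and $L$ and $L^*$ have property $\rH(\mu)$.
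\end{enumerate}
In this case there is $b>0$ such that, for $t>0$, $\tau=\min(\sqrt t,1)$ and $x,x',y\in O$, the kernel satisfies
\begin{equation}\label{eq:Gplus}
\begin{split}
|K_t(x,y)|&\les\tau^{-d}\e^{-b|x-y|^2/t},\\
|K_t(x,y)-K_t(x',y)|&\les\tau^{-d}\Big(\frac{|x-x'|}{\tau}\Big)^{\mu}\big(\e^{-b|x-y|^2/t}+\e^{-b|x'-y|^2/t}\big),
\end{split}
\end{equation}
and the same H\"older estimate in the second variable.
\end{theorem}

In particular, \cite[Thm.~1.1]{BCE} remains true with $\Fat$ deleted and with a single exponent, the value $\mu=1$ included.

Equivalences of this type go back to Auscher \cite{Au} and Auscher--Tchamitchian \cite{AT1} on $\R^d$; see also \cite[Chap.~14]{AE}. Lipschitz domains were treated in \cite{AT2}, and kernel bounds for mixed conditions were derived from De Giorgi estimates in \cite{ER}. These arguments give up a little of the exponent, and we have not found the statement without loss for complex coefficients in the literature even when $O=\R^d$. Related equivalences without loss are known for symmetric Dirichlet forms. Coulhon, Jiang, Koskela and Sikora \cite{CJKS} treat gradient bounds using finite propagation speed, and Gao and Yang \cite{GY} treat strongly recurrent spaces.

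We have neither finite propagation speed nor positivity. Instead, we split a local solution into a globally H\"older continuous function, produced by a power of the resolvent, and a remainder that is much smaller on half the ball. Iterating this step loses nothing. In the opposite direction we use a telescoping sum of harmonic approximations, as in Wang's proof of the Schauder estimates \cite{Wa}.

\medskip
\noindent\textbf{Real coefficients and dimension two (Section~\ref{sec:real}).} Next, we describe the pairs $(O,D)$ for which the three properties can occur.

\begin{theorem}\label{thm:geo}
Let $d\ge2$, let $O\subseteq\R^d$ be open and $D\subseteq\partial O$ closed. The following are equivalent.
\begin{enumerate}
\item $\PS$ holds.
\item Some elliptic operator, possibly complex, has property $\rG(\mu)$ for some $\mu\in(0,1]$.
\item Every elliptic operator with real coefficients has property $\rG(\mu)$ for some $\mu\in(0,1]$.
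\end{enumerate}
If $d=2$, then the restriction to real coefficients in \textup{(iii)} can be dropped.
\end{theorem}

The implication (i)$\Rightarrow$(iii) is proved in \cite{BCE} under $\Fat$ and $\LU$. The planar statement is proved in \cite[Thm.~10.1]{BCE} under $\LU$ when $D$ is a $(d-1)$-set. Both settings imply $\PS$. The necessity of $\PS$ shows that the fatness assumption of \cite{BCE} is exactly right, up to invisible parts of $D$.

\begin{corollary}\label{cor:fat}
\begin{enumerate}
\item Assume $\LU$. Then $\Fat$ holds if and only if $D=D_*$ and the assertions of Theorem~\ref{thm:geo} hold.
\item Let $D=\partial O$. The assertions of Theorem~\ref{thm:geo} hold if and only if $O^c$ is the union of a closed, locally $2$-fat set and a set of zero Sobolev capacity.
\end{enumerate}
\end{corollary}

For the Dirichlet Laplacian, the link between fatness and boundary H\"older estimates is due to Ancona \cite{An} and Aikawa \cite{Ai}; see \cite{CHMPZ} for real coefficients. For conservative symmetric diffusions, elliptic regularity together with a Sobolev inequality is known to imply a Poincar\'e inequality \cite{HS,BCF}. Section~\ref{sec:P} proves such a result without a maximum principle and in the presence of a Dirichlet part. For general Neumann boundaries $\PS$ remains an analytic condition, and we do not give a purely metric description of it.

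\medskip
\noindent\textbf{Counterexamples (Section~\ref{sec:ex}).} One might hope that the three properties are equivalent for all $(O,D)$. This is false. We give self-adjoint Neumann problems which show that $\TP$ can be deleted neither from (i) nor from (iii) of Theorem~\ref{thm:main}.

\section*{Notation}
\begin{itemize}
\item We write $X\les Y$ if $X\le CY$, where $C$ depends only on $d$, $\mu$, ellipticity and the constants in the current hypotheses. Norms in $\rL^p(O)$ are denoted by $\|\cdot\|_p$, and $(u)_E$ is the average of $u$ over $E$.
\item $[u]^{(\mu)}_E$ is the $\mu$-H\"older seminorm of the continuous representative of $u$ on $E$, and is infinite if there is none. We write $\osc_Eu$ for the diameter of the essential range of $u$ on $E$, and set
\[
\av{u}_{x,r}=r^{-d/2}\|u\|_{\rL^2(O(x,r))},\qquad \|u\|_{\mu,x,r}=\|u\|_{\rL^\infty(O(x,r/2))}+r^\mu[u]^{(\mu)}_{O(x,r/2)}.
\]
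\item A \emph{cut-off between $B(x,r)$ and $B(x,R)$} is a $[0,1]$-valued Lipschitz function $\eta$ that equals $1$ on $B(x,r)$, has compact support in $B(x,R)$ and satisfies $|\nabla\eta|\le2/(R-r)$.
\item By \emph{fast convergence} we mean the following fact. If $y_j\ge0$ and $y_{j+1}\le Cb^jy_j^{1+\sigma}$ with $b>1$, $\sigma>0$ and $Cy_0^\sigma\le b^{-1/\sigma}$, then $y_j\le b^{-j/\sigma}y_0\to0$ by induction.
\end{itemize}

\section{The operator and its form domain}\label{sec:op}

Throughout, $O\subseteq\R^d$ is open and non-empty, $d\ge2$, and $D\subseteq\partial O$ is closed. The space $V=\rH^1_D(O)$ is the closure of $\Cc(\R^d\setminus D)|_O$ in $\rH^1(O)$. We call $A\in\rL^\infty(O;\C^{d\times d})$ \textbf{elliptic} if, for some $\lambda>0$, the form $a(u,v)=\int_OA\nabla u\cdot\overline{\nabla v}$ satisfies
\[
\re a(u,u)\ge\lambda\|\nabla u\|_2^2\qquad(u\in V).
\]
We let $L$ be the m-accretive operator in $\rL^2(O)$ associated with $a$ on $V$. It generates a bounded analytic semigroup, and $L^*$ corresponds to $A^*$. This is the setting of \cite{BCE}.

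\begin{lemma}\label{lem:V}
Let $u\in V$ and let $\psi\colon\R^d\to\R$ be bounded and Lipschitz. Then $\re u,\im u,\psi u\in V$. If $u$ is real, then $F(u)\in V$ for every Lipschitz function $F\colon\R\to\R$ with $F(0)=0$. If in addition $\psi\ge0$ and $\nabla\psi$ has compact support, then $(u-\psi)^+\in V$.
\end{lemma}

\begin{proof}
Each operation maps $\Cc(\R^d\setminus D)$ to Lipschitz functions with compact support in $\R^d\setminus D$, and these belong to $V$ by mollification. Each is also continuous in $\rL^2(O)$ and preserves bounded subsets of $\rH^1(O)$. The claim follows since $V$ is weakly closed.
\end{proof}

\begin{definition}
The \textbf{essential Dirichlet part} $D_*$ is the set of $y\in\overline O$ for which there are no $r>0$ and $u\in V$ with $u=1$ on $O(y,r)$. We put $\ds(x)=\dist(x,D_*)\in[0,\infty]$.
\end{definition}

\begin{lemma}\label{lem:ess}
\begin{enumerate}
\item $D_*$ is a closed subset of $D$, and $V=\rH^1_{D_*}(O)$. In particular, if $r<\ds(x)$, then some function in $V$ equals $1$ on $O(x,r)$.
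\item If $u\in V$ is uniformly continuous on $O(x,r)$, then its continuous extension vanishes on $D_*\cap B(x,r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
It is clear that $D_*$ is closed and contained in $D$, so $V\subseteq\rH^1_{D_*}(O)$. Let $\varphi\in\Cc(\R^d\setminus D_*)$. Cover its support by finitely many balls $B_i$ such that some $u_i\in V$ equals $1$ on $O\cap B_i$, and take a subordinate partition of unity $(\psi_i)$. Then $\varphi|_O=\sum_i\varphi\psi_iu_i\in V$, which proves (i). If $u(y)\ne0$ in (ii), then $\min((\re(2u/u(y)))^+,1)\in V$ equals $1$ near $y$, so $y\notin D_*$.
\end{proof}

\begin{proposition}\label{prop:L2}
For $k\ge0$ there is $c_k>0$ such that for $t>0$, measurable $E,F\subseteq O$, $g\in\rL^2(O)$ and $u\in V$,
\begin{align}
\|\one_F(tL)^k\e^{-tL}\one_Eg\|_2&\les_k\e^{-c_k\dist(E,F)^2/t}\|g\|_2,\label{eq:od}\\
\|u-\e^{-tL}u\|_2&\les\sqrt t\,\|\nabla u\|_2.\label{eq:pseudo}
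\end{align}
\end{proposition}

\begin{proof}
For $k=0$, \eqref{eq:od} is the standard off-diagonal estimate \cite[Prop.~2.5]{BCE}. To pass from $k$ to $k+1$, put $\phi(t)=\one_FL^k\e^{-tL}\one_Eg$. Taylor's formula and analyticity give, for $0<h\le t$,
\[
\|\phi'(t)\|_2\les h^{-1}(\|\phi(t)\|_2+\|\phi(t+h)\|_2)+ht^{-k-2}\|g\|_2.
\]
Choose $h=t\e^{-c_k\dist(E,F)^2/(4t)}$. For \eqref{eq:pseudo}, write $(u-\e^{-tL}u\,|\,g)_2=\int_0^ta(u,\e^{-sL^*}g)\dd s$ and use $\|\nabla\e^{-sL^*}g\|_2\les s^{-1/2}\|g\|_2$.
\end{proof}

\section{The geometric setup}\label{sec:geo}

\subsection{Assumptions (TP), (P$_*$) and (FK)}

\begin{definition}
Let $0<\gamma<|B(0,1)|$, $c_0>0$, $c_1\ge1$ and $r_0\in(0,1]$. We call $O(x,r)$ \textbf{thick} if $|O(x,r)|>\gamma r^d$, and \textbf{thin} otherwise.

We say that $\TP$ holds if, for some choice of these constants, the inequality displayed in the introduction is valid for all $x\in\overline O$, $r\in(0,r_0]$ and $u\in V$.

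We say that $\PS$ holds if, for some choice of these constants and all such $x,r,u$, the set $O(x,r)$ is thick whenever $r<\ds(x)$, and
\begin{equation}\label{eq:P}
\av{u-\one_{[r<\ds(x)]}(u)_{O(x,r)}}_{x,r}\le c_0r^{1-d/2}\|\nabla u\|_{\rL^2(O(x,c_1r))}.
\end{equation}
\end{definition}

\begin{definition}
The \textbf{Faber--Krahn inequality} $\FK$ holds if there is $r_1\in(0,1]$ such that
\[
\|v\|_2\les|\{v\ne0\}|^{1/d}\|\nabla v\|_2
\]
for all $v\in V$ with $|\{v\ne0\}|\le|B(0,r_1)|$.
\end{definition}

\begin{lemma}\label{lem:chain}
We have $\PS\Rightarrow\TP\Rightarrow\FK$.
\end{lemma}

\begin{proof}
Under $\PS$, thin sets satisfy $r\ge\ds(x)$. On thick sets, the average is the constant closest to $u$ in $\rL^2$. This gives $\TP$.

Now assume $\TP$, let $v\in V\setminus\{0\}$, and suppose that the number $r$ defined by $\gamma r^d=4|\{v\neq0\}|$ is at most $r_0$. If $O(x,r)$ is thick, then $\av{(v)_{O(x,r)}}_{x,r}\le\frac12\av{v}_{x,r}$ by Cauchy--Schwarz. So, whether it is thick or thin,
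\[
\|v\|_{\rL^2(O(x,r))}\le2c_0r\|\nabla v\|_{\rL^2(O(x,c_1r))}.
\]
Square and sum over $x$ in a maximal $r$-separated subset of $O$.
\end{proof}

\subsection{Comparison with (Fat) and (LU)}\label{sec:comp}
A closed set $C$ is \textbf{locally $2$-fat} in $\widehat C\subseteq C$ if $\operatorname{cap}_2(\overline{B(x,r)}\cap C;B(x,2r))\gtrsim r^{d-2}$ for $x\in\widehat C$ and $r\le1$. We omit $\widehat C$ if it equals $C$. Assumption $\Fat$ says that $O^c$ is locally $2$-fat in $D$, and that $D$ is locally $2$-fat in its points within a fixed distance of $N$. Assumption $\LU$ is Jones' $(\eps,\delta)$-condition near $N$, together with a lower bound for the diameter of the components of $O$ that touch $N$ \cite[Def.~3.5]{BCE}. It is void if $N=\varnothing$. We use it only through the following facts, valid under $\LU$ for some $\alpha,\delta>0$ and $K\ge1$.
\begin{enumerate}
\item[(a)] If $x\in\overline O$, $\dist(x,N)<\delta$ and $r\le1$, then $O(x,r)$ contains a ball of radius $\alpha r$ \cite[Prop.~3.8]{BCE}.
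\item[(b)] Each $u\in V$ has an extension $\mathcal Eu\in\rH^1(\R^d)$ with $\|\nabla\mathcal Eu\|_{\rL^2(B(z,r))}\les\|\nabla u\|_{\rL^2(O(z,Kr))}$ for $z\in N$ and $r\le\delta$ \cite[Thm.~3.7]{BCE}.
\item[(c)] $\Fat$ is equivalent to \eqref{eq:P} with $D$ in place of $D_*$ \cite[Props.~3.9, 3.12]{BCE}. The particular values of $c_1$ and $r_0$ fixed there play no role in the proof.
\end{enumerate}

\begin{lemma}\label{lem:LU}
$\LU$ implies $\TP$. In particular, $\TP$ holds on every open set if $D=\partial O$.
\end{lemma}

\begin{proof}
Take $\gamma=\frac12\alpha^d|B(0,1)|$ with $\alpha\le1$, and let $r\le\min(\delta/2,1)$. If $B(x,r)\cap N=\varnothing$, then the zero extension of $u\in V$ lies in $\rH^1(B(x,r))$. If moreover $O(x,r)$ is thin, then it vanishes on half of the ball. So the Poincar\'e inequality on $B(x,r)$ gives the claim. If there is $z\in B(x,r)\cap N$, then $O(x,r)$ is thick by (a), and we apply the Poincar\'e inequality to $\mathcal Eu$ on $B(z,2r)$ and use (b).
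\end{proof}

\begin{remark}
Condition $\PS$ does not imply $\LU$. Let $O=\{(x,y):0<x<1,\ 0<y<x^2\}$ and $N=(0,1)\times\{0\}$. Then (a) fails at the origin. On the other hand, even reflection in $y$ maps $V$ into $\rH^1_0(\{0<x<1,\ |y|<x^2\})$, and the complement of this set has measure $\gtrsim r^2$ in all discs of radius $r$ centered on $D$. The Poincar\'e inequality on discs gives $D_*=D$ and $\PS$.
\end{remark}

\section{The three properties and a local estimate for powers of $L$}\label{sec:prop}

Let $V(x,r)$ be the closure of $\Cc(B(x,r)\setminus D)|_O$ in $V$. It contains $\psi v$ whenever $v\in V$ and $\psi$ is Lipschitz with compact support in $B(x,r)$. For $u\in V$ and $f\in\rL^2(O)$ we write $Lu=f$ \textbf{in} $O(x,r)$ if $a(u,\varphi)=(f\,|\,\varphi)_2$ for all $\varphi\in V(x,r)$. If $f=0$, then we call $u$ \textbf{harmonic} in $O(x,r)$. This agrees with \cite[Def.~4.3]{BCE}.

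If $r<\ds(x)$ and $c\in\C$, then by Lemma~\ref{lem:ess} the function $u-c$ coincides on $O(x,r)$ with an element of $V$, which we again denote by $u-c$. It is harmonic in $O(x,r)$ if $u$ is.

\begin{definition}
Let $\mu\in(0,1]$.

$L$ has \textbf{property $\rD(\mu)$} if $\av{\nabla u}_{x,r}\les(r/R)^{\mu-1}\av{\nabla u}_{x,R}$ whenever $x\in\overline O$, $0<r\le R\le1$ and $u$ is harmonic in $O(x,R)$.

$L$ has \textbf{property $\rH(\mu)$} if $\|u\|_{\mu,x,r}\les\av{u}_{x,r}$ whenever $x\in\overline O$, $0<r\le1$ and $u$ is harmonic in $O(x,r)$.

$L$ has \textbf{property $\rG(\mu)$} if $\e^{-tL}$ has a kernel $K_t$ such that, for some $b,\omega>0$ and all $t>0$ and $x,x',y,y'\in O$,
\begin{align*}
|K_t(x,y)|&\les\e^{\omega t}t^{-d/2}\e^{-b|x-y|^2/t},\\
|K_t(x,y)-K_t(x',y')|&\les\e^{\omega t}t^{-d/2-\mu/2}(|x-x'|+|y-y'|)^\mu.
\end{align*}
\end{definition}

\begin{remark}
In \cite[Def.~4.7]{BCE} the $\rL^\infty$-term is omitted from $\rH(\mu)$. Under $\TP$ this makes no difference. If $\ds(x)<r/2$, then the H\"older seminorm controls the supremum by Lemma~\ref{lem:ess}\,(ii). Otherwise some function in $V$ equals $1$ on $O(x,r/4)$. Then $\TP$ forces $O(x,r_0r/(4c_1))$ to be thick, and we compare $u$ with its average over this set.
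\end{remark}

\begin{remark}\label{rem:osc}
We shall always verify H\"older estimates as follows. Let $\kappa\in(0,\frac12]$ and suppose that
\[
\|u\|_{\rL^\infty(O(y,\kappa r))}\le M,\qquad\osc_{O(y,\rho)}u\le M(\rho/r)^\mu\qquad(y\in O(x,r/2),\ 0<\rho\le\kappa r).
\]
Then $\|u\|_{\mu,x,r}\les_\kappa M$. The second bound provides the continuous representative and treats nearby points, and the first one treats distant points.
\end{remark}

Let $\eta$ be a cut-off supported in $B(x,r)$ and let $u\in V$. The identity
\[
A\nabla u\cdot\overline{\nabla(\eta^2u)}=A(\nabla(\eta u)-u\nabla\eta)\cdot\overline{(\nabla(\eta u)+u\nabla\eta)}
\]
gives $\re a(u,\eta^2u)\ge\frac\lambda2\|\nabla(\eta u)\|_2^2-C\|u\nabla\eta\|_2^2$. We obtain the \textbf{Caccioppoli inequalities}
\begin{align}
\|\nabla(\eta u)\|_2&\les\|u\nabla\eta\|_2&&\text{if }a(u,\eta^2u)=0,\label{eq:cacc}\\
\|\eta u\|_2&\les\|\eta f\|_2+\sqrt t\,\|u\nabla\eta\|_2&&\text{if }(1+tL)u=f\text{ in }O(x,r).\label{eq:cacc2}
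\end{align}
Under $\FK$ we also have
\begin{equation}\label{eq:fried}
\|v\|_2\les r\|\nabla v\|_2\qquad(v\in V(x,r),\ r\le r_1).
\end{equation}
So $a$ is coercive on $V(x,r)$, and local problems can be solved in this space by Lax--Milgram.

The link between $\rG(\mu)$ and $\rH(\mu)$ is an estimate for powers of $L$. We fix $m=d$.

\begin{definition}
Let $\cX(x,r)$ be the space of $u=u_0\in V$ for which there are $u_1,\dots,u_{m-1}\in V$ and $u_m\in\rL^2(O)$ with $Lu_k=u_{k+1}$ in $O(x,r)$ for $0\le k<m$. On $O(x,r)$ the functions $u_k$ are determined by $u$, and we denote them by $L^ku$. Put
\[
\cN(u;x,r)=\sum_{k=0}^mr^{2k}\av{L^ku}_{x,r}.
\]
$L$ has \textbf{property $\rH_+(\mu)$} if $\|u\|_{\mu,x,r}\les\cN(u;x,r)$ for all $x\in\overline O$, $0<r\le1$ and $u\in\cX(x,r)$.
\end{definition}

The space $\cX(x,r)$ contains the domain of $L^m$ and all functions that are harmonic in $O(x,r)$. In particular, $\rH_+(\mu)$ implies $\rH(\mu)$.

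\section{From $\rG(\mu)$ to $\rH(\mu)$}\label{sec:GH}

For $p\in[1,2]$ consider the estimate
\begin{equation}\tag*{$(\mathrm S_p)$}
\|\e^{-tL}g\|_\infty+t^{\mu/2}[\e^{-tL}g]^{(\mu)}_O\les\e^{\omega t}t^{-\frac d{2p}}\|g\|_p\qquad(t>0,\ g\in\rL^p(O)\cap\rL^2(O)).
\end{equation}
Property $\rG(\mu)$ implies $(\mathrm S_1)$ for both $L$ and $L^*$. This is all that we use of it.

\begin{theorem}\label{thm:GH}
If $(\mathrm S_p)$ holds for some $p\in[1,2]$, then $\FK$ holds and $L$ has property $\rH_+(\mu)$.
\end{theorem}

The main step is the following splitting.

\begin{lemma}\label{lem:split}
Assume $(\mathrm S_p)$. For $x\in\overline O$, $r\le1$ and $u\in\cX(x,r)$ there is $v$ in the domain of $L^m$ with
\[
\|v\|_\infty+r^\mu[v]^{(\mu)}_O\les\cN(u;x,r),\qquad\cN(u-v;x,r/2)\le\tfrac14\cN(u;x,r).
\]
\end{lemma}

\begin{proof}
Normalize $\cN(u;x,r)=1$. Let $t=\eps^2r^2$, where $\eps\in(0,1]$ satisfies $\eps^2\omega\le\frac12$ and will be fixed at the end. Implicit constants do not depend on $\eps$. Define
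\[
g=\one_{O(x,r)}(1+tL)^mu,\qquad v=(1+tL)^{-m}g=\frac1{(m-1)!}\int_0^\infty s^{m-1}\e^{-s}\e^{-stL}g\dd s.
\]
We have $\|g\|_2\les r^{d/2}$ and hence $\|g\|_p\les r^{d/p}$. Since $m>(d+1)/2$, we can integrate $(\mathrm S_p)$ to get
\[
\|v\|_\infty+t^{\mu/2}[v]^{(\mu)}_O\les\eps^{-d/p}.
\]
This is the first claim, once $\eps$ is fixed.

Put $w_k=(1+tL)^k(u-v)$ for $0\le k\le m$. In $O(x,r)$ we have $(1+tL)w_k=w_{k+1}$ and $w_m=0$. Let
\[
\Phi(\rho)=\sum_{k<m}\|w_k\|_{\rL^2(O(x,\rho))}.
\]
Since $(1+tL)^{-1}$ is a contraction, $\Phi(r)\les r^{d/2}$. Set $n=2m+1$ and $h=r/(2mn)$. For $r/2+h\le\rho\le r$ and $k<m$, \eqref{eq:cacc2} yields
\[
\|w_k\|_{\rL^2(O(x,\rho-h))}\les\|w_{k+1}\|_{\rL^2(O(x,\rho))}+\eps\|w_k\|_{\rL^2(O(x,\rho))}.
\]
Starting from $w_m=0$ and going down in $k$, we find $\|w_k\|_{\rL^2(O(x,\rho-(m-k)h))}\les\eps\Phi(\rho)$ for $r/2+mh\le\rho\le r$. Thus $\Phi(\rho-mh)\les\eps\Phi(\rho)$. Using this $n$ times gives $\Phi(r/2)\les\eps^nr^{d/2}$.

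Finally, $r^{2k}L^k=\eps^{-2k}((1+tL)-1)^k$, so
\[
\cN(u-v;x,r/2)\les\eps^{-2m}r^{-d/2}\Phi(r/2)\les\eps.
\]
We choose $\eps$ so small that the left-hand side is at most $\frac14$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GH}]
\textbf{Property $\rH_+(\mu)$.} Let $u\in\cX(x,r)$ with $\cN(u;x,r)=1$. Fix $y\in O(x,r/2)$ and put $\rho_k=2^{-k-1}r$, so that $\cN(u;y,\rho_0)\les1$. Applying Lemma~\ref{lem:split} repeatedly with center $y$, we obtain decompositions $u=v_0+\dots+v_{k-1}+w_k$ with
\begin{equation}\label{eq:dec}
\|v_k\|_\infty+\rho_k^\mu[v_k]^{(\mu)}_O\les4^{-k},\qquad\cN(w_k;y,\rho_k)\les4^{-k}\qquad(k\ge0).
\end{equation}
In particular, $\av{u}_{y,\rho_k}\les1$ for all $k$. By Lebesgue's differentiation theorem we have shown that
\[
\|u\|_{\rL^\infty(O(x,r/2))}\les\cN(u;x,r)
\]
for all admissible $x$, $r$ and $u$. We apply this to $w_k$ on $O(y,\rho_k)$ and get $\|w_k\|_{\rL^\infty(O(y,\rho_{k+1}))}\les4^{-k}$. Hence, by \eqref{eq:dec},
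\[
\osc_{O(y,\rho_{k+1})}u\les\sum_{j<k}4^{-j}2^{-(k-j)\mu}+4^{-k}\les2^{-k\mu}.
\]
Remark~\ref{rem:osc} gives $\|u\|_{\mu,x,r}\les1$.

\textbf{Property $\FK$.} Let $v\in V$, $s=|\{v\ne0\}|^{1/d}$ and $t=\kappa^2s^2\le1$. By \eqref{eq:pseudo}, the $\rL^\infty$-part of $(\mathrm S_p)$ and H\"older's inequality,
\[
\|v\|_2\le\|v-\e^{-tL}v\|_2+s^{d/2}\|\e^{-tL}v\|_\infty\les\kappa s\|\nabla v\|_2+\kappa^{-d/p}\|v\|_2.
\]
For large $\kappa$ we can absorb the last term.
\end{proof}

\section{From $\rH(\mu)$ to $\rG(\mu)$}\label{sec:HG}

\begin{theorem}\label{thm:HG}
Assume $\FK$. If $L$ has property $\rH(\mu)$, then it has property $\rH_+(\mu)$. If $L$ and $L^*$ both have property $\rH(\mu)$, then \eqref{eq:Gplus} holds and $L$ has property $\rG(\mu)$.
\end{theorem}

We begin with the inhomogeneous equation.

\begin{lemma}\label{lem:inhom}
Assume $\FK$ and let $L$ have property $\rH(\mu)$. Let $x\in\overline O$, $r\le r_1$, $\rho_j=2^{-j}r$ and $Lu=f$ in $O(x,r)$. Then, for $k\ge0$,
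\begin{gather}
\av{u}_{x,\rho_k}\les\av{u}_{x,r}+\sum_{j\le k}\rho_j^2\av{f}_{x,\rho_j},\label{eq:morrey}\\
\|u\|_{\rL^\infty(O(x,r/2))}+2^{k\mu}\osc_{O(x,\rho_{k+1})}u\les\av{u}_{x,r}+r^2\|f\|_{\rL^\infty(O(x,r))}.\label{eq:holder}
\end{gather}
\end{lemma}

\begin{proof}
Let $v_j\in V(x,\rho_j)$ solve $Lv_j=f$ in $O(x,\rho_j)$. By \eqref{eq:fried}, $\av{v_j}_{x,\rho_j}\les b_j:=\rho_j^2\av{f}_{x,\rho_j}$. Put $h_0=u-v_0$ and $h_j=v_{j-1}-v_j$ for $j\ge1$. Then $h_j$ is harmonic in $O(x,\rho_j)$, and $\rH(\mu)$ gives
\[
u=h_0+\dots+h_k+v_k,\qquad\|h_0\|_{\mu,x,r}\les\av{u}_{x,r}+b_0,\qquad\|h_j\|_{\mu,x,\rho_j}\les b_{j-1}+b_j.
\]
Taking $\av{\cdot}_{x,\rho_{k+1}}$ in this decomposition proves \eqref{eq:morrey}.

Now let $f$ be bounded on $O(x,r)$. We apply \eqref{eq:morrey} on $O(y,r/2)$ for each $y\in O(x,r/2)$. Lebesgue's differentiation theorem gives the $\rL^\infty$-bound in \eqref{eq:holder}. This bound, applied to $v_k$ on $O(x,\rho_k)$, shows that $\|v_k\|_{\rL^\infty(O(x,\rho_{k+1}))}\les\rho_k^2\|f\|_{\rL^\infty(O(x,r))}$. Consequently,
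\[
\osc_{O(x,\rho_{k+1})}u\les2^{-k\mu}\av{u}_{x,r}+r^2\|f\|_{\rL^\infty(O(x,r))}\sum_{j\le k}4^{-j}2^{-(k-j)\mu}.
\]
The sum is $\les2^{-k\mu}$ because $\mu<2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:HG}]
\textbf{Property $\rH_+(\mu)$.} Let $u\in\cX(x,r)$ with $\cN(u;x,r)=1$, and put $R=r_1r/4$. We claim that
\[
r^{2k}\av{L^ku}_{z,2^{-j}R}\les2^{j\alpha_k},\qquad\alpha_k=\big(\tfrac d2-(m-k)\big)^+,
\]
for $z\in O(x,3r/4)$, $j\ge0$ and $1\le k\le m$. This is clear for $k=m$. If it holds for $k+1$, then \eqref{eq:morrey} bounds the left-hand side by a multiple of
\[
1+\sum_{i\le j}4^{-i}2^{i\alpha_{k+1}}\les2^{j(\alpha_{k+1}-1)^+}=2^{j\alpha_k}.
\]
Since $\alpha_1=0$, we get $r^2\|Lu\|_{\rL^\infty(O(x,3r/4))}\les1$. We now apply \eqref{eq:holder} on $O(y,R)$ for $y\in O(x,r/2)$, and Remark~\ref{rem:osc} gives $\|u\|_{\mu,x,r}\les1$.

\textbf{The kernel.} Let $x\in O$, $t>0$ and $\tau=\min(\sqrt t,1)$. Let $g\in\rL^2(O)$ vanish outside $E_j=\{z\in O:j\sqrt t\le|z-x|<(j+1)\sqrt t\}$. By $\rH_+(\mu)$ and \eqref{eq:od}, there is $c>0$ such that
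\begin{equation}\label{eq:semi}
\|\e^{-tL}g\|_{\mu,x,\tau}\les\cN(\e^{-tL}g;x,\tau)\les\tau^{-d/2}\e^{-cj^2}\|g\|_2.
\end{equation}
Without a support condition the same holds with $j=0$. So there is $k_t(x,\cdot)\in\rL^2(O)$ with $\e^{-tL}g(x)=\int_Ok_t(x,z)g(z)\dd z$ for all $g\in\rL^2(O)$. Put $W_x(z)=\e^{\beta|x-z|^2/t}$ with $\beta=c/2$. Taking the supremum over $g$ in \eqref{eq:semi} and summing over $j$ gives
\[
\|W_xk_t(x,\cdot)\|_2\les\tau^{-d/2},\qquad\|W_x(k_t(x,\cdot)-k_t(x',\cdot))\|_2\les\tau^{-d/2}\Big(\frac{|x-x'|}\tau\Big)^\mu
\]
for $x'\in O(x,\tau/2)$. Let $k_t^*$ be the corresponding function for $L^*$. By the semigroup law, $\e^{-2tL}$ has the kernel
\[
K_{2t}(x,y)=\int_Ok_t(x,z)\,\overline{k_t^*(y,z)}\dd z.
\]
Since $W_x(z)W_y(z)\ge\e^{\beta|x-y|^2/(2t)}$, Cauchy--Schwarz gives the first bound in \eqref{eq:Gplus}, and the second one when $|x-x'|<\tau/2$. For the remaining $x'$, the second bound follows from the first. The variable $y$ is treated in the same way. Finally, $\tau^{-1}\le t^{-1/2}\e^{t}$, so \eqref{eq:Gplus} implies $\rG(\mu)$.
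\end{proof}

\section{From $\rH(\mu)$ to the Poincar\'e inequality}\label{sec:P}

\begin{theorem}\label{thm:P}
If $\FK$ holds and $L$ has property $\rH(\mu)$ for some $\mu\in(0,1]$, then $\PS$ holds.
\end{theorem}

We keep these assumptions throughout the section. The operator is used to obtain a Poincar\'e inequality with a small additive error for bounded functions. The error is then removed by truncating the \emph{function} rather than a solution, which is why complex coefficients cause no trouble.

\begin{lemma}\label{lem:weak}
For every $\eps>0$ there are $K>2$ and $C_\eps>0$ with the following property. If $x\in\overline O$, $r\le r_1/K$, and $w\in V$ satisfies $|w|\le1$, then there is $c\in\C$, with $c=0$ if $\ds(x)\le r$, such that
\[
\av{w-c}_{x,r}\le C_\eps r\av{\nabla w}_{x,Kr}+\eps.
\]
\end{lemma}

\begin{proof}
Put $R=Kr$ and let $v\in V(x,R)$ satisfy $a(v,\varphi)=a(w,\varphi)$ for all $\varphi\in V(x,R)$. By ellipticity and \eqref{eq:fried}, $\av{v}_{x,R}\les R\av{\nabla w}_{x,R}$. The function $h=w-v$ is harmonic in $O(x,R)$, so
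\[
\|h\|_{\mu,x,R}\les1+R\av{\nabla w}_{x,R}.
\]
Let $c=h(x_0)$ with $x_0\in\overline O\cap\overline{B(x,r)}$, where we take $x_0\in D_*$ if $\ds(x)\le r$. In that case $c=0$ by Lemma~\ref{lem:ess}. Now
\[
\av{w-c}_{x,r}\le\av{v}_{x,r}+\av{h-c}_{x,r}\les K^{d/2}R\av{\nabla w}_{x,R}+K^{-\mu},
\]
with a constant independent of $K$. Choose $K$ large.
\end{proof}

\begin{lemma}\label{lem:small}
There is $\eps_0>0$ with the following property. If $x\in\overline O$, $r\le r_1/2$, and $w\in V$ is $[0,1]$-valued with $|\{w>0\}\cap O(x,2r)|\le\eps_0r^d$, then
\[
|\{w=1\}\cap O(x,r)|\le r^2\int_{O(x,2r)}|\nabla w|^2.
\]
\end{lemma}

\begin{proof}
Suppose that the conclusion fails, and denote the integral by $I$. Put $\psi=\min((|\cdot-x|/r-1)^+,1)$ and $g=(w-\psi)^+\in V$. Then $g$ vanishes outside $B(x,2r)$, and $g=w$ on $O(x,r)$. So $\sigma(\ell)=|\{g>\ell\}|$ satisfies $\sigma(0)\le\eps_0r^d$ and
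\[
\sigma(\ell)\ge|\{w=1\}\cap O(x,r)|>r^2I\qquad(0\le\ell<1).
\]
For $0\le\ell<\ell'<1$, we apply $\FK$ to $(g-\ell)^+$ and get
\[
(\ell'-\ell)^2\sigma(\ell')\les\sigma(\ell)^{2/d}\big(I+r^{-2}\sigma(\ell)\big)\les r^{-2}\sigma(\ell)^{1+2/d}.
\]
Hence $y_j=r^{-d}\sigma(1-2^{-j})$ satisfies $y_{j+1}\les4^jy_j^{1+2/d}$. If $\eps_0$ is small, then $y_j\to0$ by fast convergence. Thus $|\{w=1\}\cap O(x,r)|=0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:zero}
For each $\theta>0$ there is $K>2$ with the following property. Let $x\in\overline O$, $r\le r_1/K$ and $0\le u\in V$. If $\ds(x)\le r$ or $|\{u=0\}\cap O(x,r)|\ge\theta r^d$, then
\[
\|u\|_{\rL^2(O(x,r))}\les_\theta r\|\nabla u\|_{\rL^2(O(x,Kr))}.
\]
\end{proposition}

\begin{proof}
First let $w\in V$ be $[0,1]$-valued and satisfy the hypothesis on $u$. We claim that
\begin{equation}\label{eq:cap}
|\{w=1\}\cap O(x,r)|\les_\theta r^2\int_{O(x,Kr)}|\nabla w|^2.
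\end{equation}
Let $\eps>0$. Lemma~\ref{lem:weak} with radius $2r$ gives, after renaming the constants,
\[
\av{w-c}_{x,2r}\le C_\eps r\av{\nabla w}_{x,Kr}+\eps.
\]
If the first term on the right exceeds $\eps$, then $r^d\les_\eps r^2\int_{O(x,Kr)}|\nabla w|^2$ and \eqref{eq:cap} is trivial. Otherwise $\av{w-c}_{x,2r}\le2\eps$. Either $c=0$, or $w$ vanishes on a subset of $O(x,r)$ of measure $\theta r^d$. In both cases $|c|\les_\theta\eps$, and therefore
\[
|\{w>\tfrac12\}\cap O(x,2r)|\les_\theta\eps^2r^d.
\]
We fix $\eps$, depending on $\theta$, so small that Lemma~\ref{lem:small} applies to $(2w-1)^+$. This proves \eqref{eq:cap}.

We conclude by Maz'ya's truncation method, see \cite{Ha}. Applying \eqref{eq:cap} to $\min((2^{-k}u-1)^+,1)$ for $k\in\Z$ gives
\[
\int_{O(x,r)}u^2\le\sum_{k\in\Z}4^{k+2}|\{u\ge2^{k+1}\}\cap O(x,r)|\les_\theta r^2\sum_{k\in\Z}\int_{O(x,Kr)\cap\{2^k<u<2^{k+1}\}}|\nabla u|^2.\qedhere
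\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:P}]
If $r\le1$ and $r<\ds(x)$, then the constant $1$ is harmonic in $O(x,r)$. So $\rH(\mu)$ gives $1\les r^{-d/2}|O(x,r)|^{1/2}$, that is, $O(x,r)$ is thick for a suitable $\gamma$.

It suffices to prove \eqref{eq:P} for real $u$. Take $K$ from Proposition~\ref{prop:zero} with $\theta=\gamma/2$, and let $r\le r_1/K^2$.

\textbf{(1) $\ds(x)\le Kr$.} The proposition, applied to $u^\pm$ with radius $Kr$, gives $\|u\|_{\rL^2(O(x,r))}\les r\|\nabla u\|_{\rL^2(O(x,K^2r))}$. Subtracting the average can only decrease the left-hand side.

\textbf{(2) $\ds(x)>Kr$.} Let $M$ be a median of $u$ on $O(x,r)$. On $O(x,Kr)$ the functions $(u-M)^\pm$ agree with non-negative elements of $V$, and each of them vanishes on at least half of the thick set $O(x,r)$. The proposition gives $\|u-M\|_{\rL^2(O(x,r))}\les r\|\nabla u\|_{\rL^2(O(x,Kr))}$, and we may replace $M$ by the average.
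\end{proof}

\section{From $\rH(\mu)$ to $\rD(\mu)$ and back}\label{sec:D}

The first direction is the argument of \cite[Sec.~7]{BCE}, with $D_*$ in place of $D$.

\begin{proposition}\label{prop:HD}
Assume $\PS$. If $L$ has property $\rH(\mu)$, then it has property $\rD(\mu)$.
\end{proposition}

\begin{proof}
Let $u$ be harmonic in $O(x,R)$ and put $\rho=r_0R/c_1$. It suffices to treat $r\le\rho/8$. The function $h=u-\one_{[\rho<\ds(x)]}(u)_{O(x,\rho)}$ is harmonic in $O(x,\rho)$. By $\rH(\mu)$ and \eqref{eq:P},
\[
[h]^{(\mu)}_{O(x,\rho/2)}\les M:=R^{1-\mu}\av{\nabla u}_{x,R}.
\]
Put $c=0$ if $\ds(x)\le2r$, and $c=h(x)$ otherwise. In both cases $h-c$ is harmonic in $O(x,2r)$. It also vanishes at some point of $\overline O\cap\overline{B(x,2r)}$, by Lemma~\ref{lem:ess} in the first case. Thus $|h-c|\les Mr^\mu$ on $O(x,2r)$, and \eqref{eq:cacc} gives $\av{\nabla u}_{x,r}\les Mr^{\mu-1}$.
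\end{proof}

The converse is Morrey's growth argument \cite[Chap.~III]{Gi}. Some care is needed where a ball changes from thin to thick.

\begin{proposition}\label{prop:DH}
Assume $\TP$. If $L$ has property $\rD(\mu)$, then it has property $\rH(\mu)$.
\end{proposition}

\begin{proof}
Let $u$ be harmonic in $O(x,r)$ with $\av{u}_{x,r}=1$. For $y\in O(x,r/2)$ and $s\le r/4$, property $\rD(\mu)$ and \eqref{eq:cacc} give $\av{\nabla u}_{y,s}\les r^{-1}(s/r)^{\mu-1}$. Let $c(y,s)$ be the average of $u$ over $O(y,s)$ if this set is thick, and $0$ otherwise. With $\kappa=r_0/(4c_1)$, inequality $\TP$ yields
\[
\av{u-c(y,s)}_{y,s}\les(s/r)^\mu\qquad(s\le\kappa r).
\]
By the triangle inequality, for $y,y'\in O(x,r/2)$ and $s\le\kappa r$ we get
\begin{equation}\label{eq:compare}
|c(y,s)-c(y',s')|\les(s/r)^\mu\quad\text{if }B(y',s')\subseteq B(y,s),\ s\le2s',\ |O(y',s')|\ge\gamma(s')^d.
\end{equation}

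We claim that $|c(y,s)-c(y,s')|\les(s/r)^\mu$ whenever $s/2\le s'\le s\le\kappa r$. If $O(y,s')$ is thick, this is \eqref{eq:compare}. If both sets are thin, both constants vanish. In the remaining case there is, by continuity, some $s''\in[s',s)$ with $|O(y,s'')|=\gamma(s'')^d$. Then $c(y,s'')=0=c(y,s')$, and \eqref{eq:compare} applies to $s''$.

Hence $\tilde u(y)=\lim_{s\to0}c(y,s)$ exists, and $|\tilde u(y)-c(y,s)|\les(s/r)^\mu$. Balls contained in $O$ are thick, so $\tilde u=u$ almost everywhere. Since $|c(y,\kappa r)|\les1$, we get $|\tilde u|\les1$ on $O(x,r/2)$.

It remains to compare points $y,z\in O(x,r/2)$ with $s=|y-z|\le\kappa r/3$. If $O(y,2s)$ and $O(z,2s)$ are both thin, then $|\tilde u(y)|+|\tilde u(z)|\les(s/r)^\mu$. If, say, $O(y,2s)$ is thick, then \eqref{eq:compare} for $B(y,2s)\subseteq B(z,3s)$ gives $|\tilde u(y)-\tilde u(z)|\les(s/r)^\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
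The implication (i)$\Rightarrow$(iii) is Proposition~\ref{prop:DH}. Lemma~\ref{lem:chain} and Theorem~\ref{thm:HG} show that (iii) implies (ii) and \eqref{eq:Gplus}. Now assume (ii). By Theorem~\ref{thm:GH}, $\FK$ holds and $L$ and $L^*$ have property $\rH(\mu)$. Theorem~\ref{thm:P} gives $\PS$, hence $\TP$, and Proposition~\ref{prop:HD} gives (i).
\end{proof}

\begin{remark}
The proof shows that $\TP$ can be replaced by $\FK$ in (iii). Together with \eqref{eq:semi}, it also gives a version without the adjoint: $L$ satisfies $(\mathrm S_2)$ if and only if $\TP$ holds and $L$ has one, and hence both, of the properties $\rD(\mu)$ and $\rH(\mu)$.
\end{remark}

\section{Real coefficients and dimension two}\label{sec:real}

In the two propositions below we assume $\PS$. Then $\FK$ holds by Lemma~\ref{lem:chain}, and we put $r_2=\min(r_0,r_1)$.

\subsection{Real coefficients}
The proof in \cite[Sec.~8]{BCE} uses a Poincar\'e inequality with an exponent below $2$. We avoid this by combining De Giorgi's iteration \cite{DG} with Moser's logarithmic estimate \cite{Mo}.

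\begin{proposition}\label{prop:real}
Assume $\PS$. If $A$ is real, then $L$ has property $\rH(\mu)$ for some $\mu\in(0,1]$.
\end{proposition}

\begin{proof}
It suffices to consider real harmonic functions. Testing ellipticity with $\varphi(x)\e^{\mathrm{i}n\xi\cdot x}$, $\varphi\in\Cc(O)$, and letting $n\to\infty$ shows that $A\xi\cdot\xi\ge\lambda|\xi|^2$ almost everywhere for $\xi\in\R^d$.

\textbf{Step 1: Local boundedness.} If $u$ is harmonic in $O(x,r)$, $r\le r_2$ and $k\ge0$, then
\begin{equation}\label{eq:sup}
u\le k+C\av{(u-k)^+}_{x,r}\quad\text{on }O(x,r/2).
\end{equation}
To see this, let $M>0$ and put
\[
\ell_j=k+M(1-2^{-j}),\qquad\rho_j=(1+2^{-j})\tfrac r2,\qquad y_j=M^{-2}r^{-d}\|(u-\ell_j)^+\|^2_{\rL^2(O(x,\rho_j))}.
\]
Let $\eta$ be a cut-off between $B(x,\rho_{j+1})$ and $B(x,\rho_j)$, and let $w=(u-\ell_{j+1})^+\in V$. Then $a(w,\eta^2w)=a(u,\eta^2w)=0$ and $|\{\eta w\ne0\}|\le4^{j+1}r^dy_j$. So $\FK$ and \eqref{eq:cacc} give $y_{j+1}\les16^jy_j^{1+2/d}$. Fast convergence applies once $M\ge C\av{(u-k)^+}_{x,r}$, and \eqref{eq:sup} follows.

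\textbf{Step 2: Gain from one side.} Put $K=2c_1$. Let $r\le r_2$, and let $u$ be harmonic with $u\le1$ in $O(x,Kr)$. Suppose that $\ds(x)\le r$, or that $u\le0$ on at least half of $O(x,r)$. We claim that $u\le1-\sigma$ on $O(x,r/2)$ for a uniform $\sigma>0$.

For $\eps\in(0,\frac12)$ and $\bar u=\min(u^+,1)$ define the functions
\[
w=\log\frac{1+\eps}{1+\eps-\bar u},\qquad\varphi=\frac1{1+\eps-\bar u}-\frac1{1+\eps},
\]
both of which lie in $V$. We test the equation with $\eta^2\varphi$, where $\eta$ is a cut-off between $B(x,c_1r)$ and $B(x,Kr)$. This gives $\int_O\eta^2|\nabla w|^2\les\int_O\eta|\nabla w||\nabla\eta|$, and so $\av{\nabla w}_{x,c_1r}\les1/r$ uniformly in $\eps$.

By \eqref{eq:P} we get $\av{w}_{x,r}\les1$. Indeed, if the average is subtracted there, then $w$ vanishes on half of $O(x,r)$, so the average is controlled by the left-hand side of \eqref{eq:P}. Since $w\ge\log\frac1{2\eps}$ where $u>1-\eps$, it follows that
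\[
\av{(u-1+\eps)^+}_{x,r}\les\eps/\log\tfrac1{2\eps}.
\]
For small $\eps$, \eqref{eq:sup} with $k=1-\eps$ yields $u\le1-\eps/2$ on $O(x,r/2)$.

\textbf{Step 3: Decay of the oscillation.} Let $u$ be harmonic in $O(x,r)$ with $r\le1$ and $\av{u}_{x,r}=1$. Fix $y\in O(x,r/2)$ and $\kappa=r_2/4$. By Step 1, $|u|\les1$ on $O(y,\kappa r)$. For $\rho\le\kappa r$ put
\[
\Omega(\rho)=\osc_{O(y,\rho)}u\quad\text{if }\rho<\ds(y),\qquad\Omega(\rho)=2\|u\|_{\rL^\infty(O(y,\rho))}\quad\text{otherwise}.
\]
This function is non-decreasing. If $\ds(y)\le\rho/K$, we apply Step 2 to $\pm2u/\Omega(\rho)$. If $\ds(y)>\rho$, we subtract the midpoint $c$ of the range of $u$ on $O(y,\rho)$ and apply Step 2 to one of $\pm2(u-c)/\Omega(\rho)$. In both cases $\Omega(\rho/(2K))\le(1-\sigma/2)\Omega(\rho)$.

For any $\rho$, one of these two cases occurs for $\rho$ or for $\rho/K$. Hence $\Omega(\rho/(2K^2))\le(1-\sigma/2)\Omega(\rho)$ always holds. We iterate and use Remark~\ref{rem:osc}.
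\end{proof}

\subsection{Dimension two}
On $\R^2$, kernel bounds for all complex coefficients are due to \cite{AMT}. We use a variant of Widman's hole-filling argument \cite{Wi} that needs neither pointwise ellipticity nor a Poincar\'e inequality on annuli.

\begin{proposition}\label{prop:two}
Assume $\PS$ and $d=2$. Then every elliptic $L$ has property $\rD(\mu)$ for some $\mu\in(0,1]$.
\end{proposition}

\begin{proof}
Write $I(\rho)=\int_{O(x,\rho)}|\nabla u|^2$. We claim that there are $K\ge4c_1$ and $\theta<1$ such that $I(\rho)\le\theta I(K\rho)$ whenever $K\rho\le r_2$, $u$ is harmonic in $O(x,K\rho)$ and $\ds(x)\notin(\rho,K\rho]$. The last condition always holds for $\rho$ or for $K\rho$. So the claim gives $I(\rho)\le\theta I(K^2\rho)$ if $u$ is harmonic in $O(x,K^2\rho)$ and $K^2\rho\le r_2$, and $\rD(\mu)$ follows by iteration.

To prove the claim, normalize $I(K\rho)=1$. If $\ds(x)>K\rho$, subtract from $u$ its average over $O(x,3\rho)$. In either case \eqref{eq:P} gives $\|u\|_{\rL^2(O(x,3\rho))}\les\rho$.

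For $\ell\ge1$ let $T\colon\C\to\C$ truncate real and imaginary parts to $[-\ell,\ell]$, and put $S(\xi)=\xi-T(\xi)$. Let $f=\chi u$, where $\chi$ is a cut-off between $B(x,2\rho)$ and $B(x,3\rho)$. Then $\|\nabla f\|_2\les1$ and $|\{S(f)\ne0\}|\les\rho^2/\ell^2$. By $\FK$,
\[
\|S(u)\|_{\rL^2(O(x,2\rho))}\le\|S(f)\|_2\les\rho/\ell.
\]

Let $\eta$ be a cut-off between $B(x,\rho)$ and $B(x,2\rho)$. Let $\zeta$ be the radial function that equals $1$ on $B(x,\rho)$, vanishes outside $B(x,K\rho/2)$ and is affine in $\log|\cdot-x|$ in between. Then $\int|\nabla\zeta|^2\les1/\log K$. The function
\[
z=\zeta T(u)+\eta S(u)\in V(x,K\rho)
\]
coincides with $u$ on $O(x,\rho)$, and
\[
\|\nabla(z-u)\|_{\rL^2(O(x,K\rho))}\les(1-I(\rho))^{1/2}+\ell(\log K)^{-1/2}+\ell^{-1}.
\]
Since $a(u,z)=0$, we have $\lambda\|\nabla z\|_2^2\le\re a(z-u,z)$. Therefore
\[
I(\rho)^{1/2}\le\|\nabla z\|_2\le C(1-I(\rho))^{1/2}+C\ell(\log K)^{-1/2}+C\ell^{-1},
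\]
with $C$ independent of $\ell$ and $K$. Choose first $\ell$ and then $K$ so that the last two terms add up to at most $\frac12$. Then $I(\rho)$ is bounded away from $1$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:geo} and Corollary~\ref{cor:fat}}

\begin{proof}[Proof of Theorem~\ref{thm:geo}]
Assume (i). Then $\TP$ holds. We apply Proposition~\ref{prop:real}, or Proposition~\ref{prop:two} if $d=2$, to $L$ and $L^*$, and Theorem~\ref{thm:main} gives (iii) and its planar extension. The Laplacian shows that (iii) implies (ii). Finally, (ii) implies (i) by Theorems~\ref{thm:GH} and~\ref{thm:P}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fat}]
\textbf{Proof of (i).} We use the facts from Section~\ref{sec:comp}. If $\Fat$ holds, then (c) prevents functions in $V$ from being equal to $1$ near a point of $D$, so $D=D_*$. Now suppose that $D=D_*$. If $r<\min(\ds(x),\delta)$, then $B(x,r)$ lies in $O$ or meets $N$, so $O(x,r)$ is thick by (a). Hence $\PS$ reduces to \eqref{eq:P}, which is equivalent to $\Fat$ by (c).

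\textbf{Proof of (ii).} Recall that $u\in\rH^1(\R^d)$ belongs to $\rH^1_0(O)$ if and only if its quasicontinuous representative vanishes quasi-everywhere on $O^c$ \cite[Thm.~9.1.3]{AH}. Also, for $N=\varnothing$, condition $\Fat$ means that $O^c$ is locally $2$-fat \cite[Lem.~3.4]{BCE}.

Let $O^c=F\cup Z$, where $F$ is closed and locally $2$-fat and $Z$ has zero capacity. Then $O\subseteq F^c$, the difference is a null set, and $\rH^1_0(O)=\rH^1_0(F^c)$. By (i) the Dirichlet Laplacian on $F^c$ has property $\rG(\mu)$ for some $\mu$, and we restrict its kernel to $O$.

Conversely, assume $\PS$. Let $y\in\partial O\setminus D_*$, and take $u\in V$ with $u=1$ on $O(y,r)$. The zero extension of $u$ has vanishing gradient on $B(y,r)$, so it equals $1$ there. Hence $B(y,r)\setminus O$ has zero capacity, and in particular $B(y,r)\subseteq\overline O\setminus D_*$. It follows that $O_*=\overline O\setminus D_*$ is open, that $\partial O_*=D_*$, and that $O_*\setminus O$ has zero capacity. So $V=\rH^1_0(O_*)$, and $\PS$ holds for $O_*$ with its entire boundary essential. By (i), $O_*^c$ is locally $2$-fat.
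\end{proof}

\section{Two counterexamples}\label{sec:ex}

In both examples $D=\varnothing$ and $L=L^*$.

\begin{proposition}
Let $Q=(0,\infty)^d$ and $O=Q\cup(-Q)$. Then $L=-\Delta$ has property $\rD(1)$, but it has neither $\rH(\mu)$ nor $\rG(\mu)$ for any $\mu$.
\end{proposition}

\begin{proof}
Points have zero capacity, so $\varphi\one_{\pm Q}\in V(x,R)$ for all $\varphi\in\Cc(B(x,R))$. In particular, there is a function that is harmonic near $0$ and equals $1$ on $Q$ and $0$ on $-Q$ there. So $\rH(\mu)$ fails, and so does $\rG(\mu)$ by Theorem~\ref{thm:main}.

Let $u$ be harmonic in $O(x,R)$, say with $x\in\overline Q$, and let $r\le R/4$. The function $u(|y_1|,\dots,|y_d|)$ is classically harmonic in $B(x,R)$, so
\[
\int_{Q\cap B(x,r)}|\nabla u|^2\les(r/R)^d\int_{Q\cap B(x,R)}|\nabla u|^2.
\]
The ball $B(x,r)$ meets $-Q$ only if $|x|<r$. In that case we use the same estimate on $-Q$ for the balls $B(0,2r)\supseteq B(x,r)$ and $B(0,R-r)\subseteq B(x,R)$.
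\end{proof}

The second example is a channel with necks that accumulate along Cantor sets. Let $Z\subseteq\R$ be the union of the integer translates of the middle-thirds Cantor set, and put
\[
h(x)=\dist(x,Z)+\frac1{1+|x|},\qquad O=\{(x,y)\in\R^2:0<y<h(x)\}.
\]
The function $h$ is $2$-Lipschitz, so $O$ is a simply connected, locally Lipschitz domain.

\begin{proposition}
On this domain there is an elliptic operator with real symmetric coefficients that has property $\rH(\mu)$ for some $\mu$, but does not have property $\rG(\nu)$ for any $\nu$.
\end{proposition}

\begin{proof}
Let $s(x)=\int_0^x1/h$. The map $\Psi(x,y)=(s(x),y/h(x))$ is locally bi-Lipschitz from $O$ onto $\R\times(0,1)$. Its Jacobian matrix is $M/h$, where
\[
M=\begin{pmatrix}1&0\\-yh'/h&1\end{pmatrix},\qquad|yh'/h|\le2.
\]
Take $A=M^{-1}M^{-\top}$. By a change of variables, if $u$ is $L$-harmonic in $O(p,R)$, then $U=u\circ\Psi^{-1}$ is classically harmonic in $\Psi(O(p,R))$ with Neumann conditions on the two horizontal lines. In particular, $U$ extends by reflection, and $u$ is locally bounded up to the boundary.

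\textbf{Step 1: Failure of $\rG(\nu)$.} Let $r=3^{-k}$ and $n\in\mathbb N$. Divide $[n,n+r]$ into thirds $I_1,I_2,I_3$. Let $v_n(x,y)$ be the continuous function of $x$ that equals $1$ on $I_2$, vanishes outside $[n,n+r]$ and is affine in $s(x)$ on $I_1$ and $I_3$. Then
\[
\|v_n\|_2^2\ge r^2/36,\qquad|\{v_n\ne0\}|\le r(r+1/n),\qquad\|\nabla v_n\|_2^2=|s(I_1)|^{-1}+|s(I_3)|^{-1}.
\]
Since $I_1$ and $I_3$ meet $Z$, the last expression tends to $0$ as $n\to\infty$. As $r$ can be arbitrarily small, $\FK$ fails. By Theorem~\ref{thm:GH}, so does $\rG(\nu)$.

\textbf{Step 2: Two geometric estimates.} Let $p=(x,y)\in\overline O$ and $r\le1$. First,
\begin{equation}\label{eq:dens}
|O(p,r)|\gtrsim r^2.
\end{equation}
If $h(x)\ge r/8$, this follows from the Lipschitz continuity of $h$. Otherwise $B(p,r)$ contains the part of $O$ above $(x-r/4,x+r/4)$, and this interval contains a subinterval of length $\gtrsim r$ that misses $Z$.

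Second, let $\alpha=\log2/\log3$ and $\eps=(1+|x|)^{-1}$. Then
\begin{equation}\label{eq:res}
s(x+2r)-s(x-2r)\simeq(r/\eps)^\alpha\qquad\text{if }h(x)\le r.
\end{equation}
Indeed, $Z$ meets $[x-r,x+r]$. So for $t\le r$, the set of points of $(x-2r,x+2r)$ within distance $t$ of $Z$ has measure $\simeq t^{1-\alpha}r^\alpha$. On this interval $h\simeq\dist(\cdot,Z)+\eps$, and we sum over dyadic $t\in[\eps,r]$.

\textbf{Step 3: Decay of the oscillation.} We claim that there is $\theta\in(0,1)$ such that
\[
\osc_{O(p,\theta R)}u\le\tfrac12\osc_{O(p,R)}u
\]
for all $p\in\overline O$, $R\le1$ and real $u$ that are bounded and harmonic in $O(p,R)$. Normalize $\osc_{O(p,R)}u=1$ and let $\kappa>0$ be small.

\textbf{(3.1) $h(x)\le\kappa R$.} Put $I=(x-R/4,x+R/4)$ and $J=(x-2\kappa R,x+2\kappa R)$. The part of $O$ above $I$ lies in $B(p,R)$. Expand $U$ on $s(I)\times(0,1)$ into a cosine series in the second variable. The zeroth coefficient is affine with oscillation at most $1$. For $k\ge1$, the $k$-th coefficient is bounded by $2$ and solves $c''=\pi^2k^2c$. So the remaining terms add up to $\les\e^{-\pi\delta}$ at distance $\delta\ge1$ from the ends of $s(I)$.

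By \eqref{eq:res} we have $|s(J)|/|s(I)|\les\kappa^\alpha$. The distance from $s(J)$ to the ends of $s(I)$ is at least
\[
\int_{2\kappa R}^{R/4}\frac{\mathrm dt}{\kappa R+2t}\ge\frac12\log\frac1{10\kappa}.
\]
Hence $\osc_{O(p,\kappa R)}u\les\kappa^\alpha+\kappa^{\pi/2}$. We fix $\kappa$ so that this oscillation is at most $\frac12$.

\textbf{(3.2) $h(x)>\kappa R$.} On $O(p,\kappa R/8)$ the map $h(x)\Psi$ is bi-Lipschitz with absolute constants. So the reflected function $U$ is harmonic, with oscillation at most $1$, on a disc of radius $\simeq\kappa R/h(x)$ around $\Psi(p)$. The interior gradient estimate gives $\osc_{O(p,\theta R)}u\les\theta/\kappa$ for small $\theta\le\kappa$. This proves the claim.

\textbf{Step 4: Property $\rH(\mu)$.} Iterating Step 3 gives some $\mu\in(0,1]$ with
\begin{equation}\label{eq:exosc}
\osc_{O(q,\rho)}u\les(\rho/R)^\mu\|u\|_{\rL^\infty(O(q,R))}\qquad(\rho\le R\le1)
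\end{equation}
for $u$ harmonic in $O(q,R)$. Now let $u$ be harmonic in $O(p,r)$. Put $\delta(q)=3r/4-|q-p|$ and $S=\sup_{q\in O(p,3r/4)}\delta(q)|u(q)|<\infty$. We use \eqref{eq:exosc} with $R=\delta(q)/2$ and $\rho=\sigma R$, and average over $O(q,\rho)$ with the help of \eqref{eq:dens}. This gives
\[
\delta(q)|u(q)|\les\sigma^\mu S+\sigma^{-1}\|u\|_{\rL^2(O(p,r))}.
\]
For small $\sigma$ we absorb the first term and obtain $\|u\|_{\rL^\infty(O(p,5r/8))}\les\av{u}_{p,r}$. Together with \eqref{eq:exosc} and Remark~\ref{rem:osc}, this is $\rH(\mu)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} D.~R. Adams and L.~I. Hedberg, \emph{Function Spaces and Potential Theory}, Springer, 1996.

\bibitem{Ai} H.~Aikawa, \emph{H\"older continuity of the Dirichlet solution for a general domain}, Bull. London Math. Soc. 34 (2002).

\bibitem{An} A.~Ancona, \emph{On strong barriers and an inequality of Hardy for domains in $\R^n$}, J. London Math. Soc. 34 (1986).

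\bibitem{Au} P.~Auscher, \emph{Regularity theorems and heat kernel for elliptic operators}, J. London Math. Soc. 54 (1996).

\bibitem{AE} P.~Auscher and M.~Egert, \emph{Boundary Value Problems and Hardy Spaces for Elliptic Systems with Block Structure}, Birkh\"auser, 2023.

\bibitem{AMT} P.~Auscher, A.~McIntosh and P.~Tchamitchian, \emph{Heat kernels of second order complex elliptic operators and applications}, J. Funct. Anal. 152 (1998).

\bibitem{AT1} P.~Auscher and P.~Tchamitchian, \emph{Square root problem for divergence operators and related topics}, Ast\'erisque 249 (1998).

\bibitem{AT2} P.~Auscher and P.~Tchamitchian, \emph{Gaussian estimates for second order elliptic divergence operators on Lipschitz and $C^1$ domains}, in: Evolution Equations and Their Applications in Physical and Life Sciences, Dekker, 2001.

\bibitem{BCF} F.~Bernicot, T.~Coulhon and D.~Frey, \emph{Gaussian heat kernel bounds through elliptic Moser iteration}, J. Math. Pures Appl. 106 (2016).

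\bibitem{BCE} T.~B\"ohnlein, S.~Ciani and M.~Egert, \emph{Gaussian estimates vs.\ elliptic regularity on open sets}, arXiv:2307.03648.

\bibitem{CHMPZ} M.~Cao, P.~Hidalgo-Palencia, J.~M. Martell, C.~Prisuelos-Arribas and Z.~Zhao, \emph{Elliptic operators in rough sets, and the Dirichlet problem with boundary data in H\"older spaces}, arXiv:2311.03270.

\bibitem{CJKS} T.~Coulhon, R.~Jiang, P.~Koskela and A.~Sikora, \emph{Gradient estimates for heat kernels and harmonic functions}, J. Funct. Anal. 278 (2020).

\bibitem{DG} E.~De Giorgi, \emph{Sulla differenziabilit\`a e l'analiticit\`a delle estremali degli integrali multipli regolari}, Mem. Accad. Sci. Torino 3 (1957).

\bibitem{ER} A.~F.~M. ter Elst and J.~Rehberg, \emph{H\"older estimates for second-order operators on domains with rough boundary}, Adv. Differential Equations 20 (2015).

\bibitem{GY} J.~Gao and M.~Yang, \emph{H\"older regularity of harmonic functions on metric measure spaces}, arXiv:2407.20789.

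\bibitem{Gi} M.~Giaquinta, \emph{Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems}, Princeton University Press, 1983.

\bibitem{Ha} P.~Haj\l asz, \emph{Sobolev inequalities, truncation method, and John domains}, in: Papers on Analysis, Univ. Jyv\"askyl\"a, 2001.

\bibitem{HS} W.~Hebisch and L.~Saloff-Coste, \emph{On the relation between elliptic and parabolic Harnack inequalities}, Ann. Inst. Fourier 51 (2001).

\bibitem{Mo} J.~Moser, \emph{A new proof of De Giorgi's theorem concerning the regularity problem for elliptic differential equations}, Comm. Pure Appl. Math. 13 (1960).

\bibitem{Wa} X.-J. Wang, \emph{Schauder estimates for elliptic and parabolic equations}, Chinese Ann. Math. Ser. B 27 (2006).

\bibitem{Wi} K.-O. Widman, \emph{H\"older continuity of solutions of elliptic systems}, Manuscripta Math. 5 (1971).

\end{thebibliography}

\end{document}
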